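\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ld}{\backslash}
\newcommand{\red}{\to^{*}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\CNL}{\mathbf{CNL}}
\newcommand{\InNL}{\mathbf{InNL}}
\newcommand{\NAC}{\mathbf{NACCLL}^{-}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tcase}{$\blacktriangleright$ }

\begin{document}

\title{The involutive nonassociative Lambek calculus:
undecidability of consequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Undecidability of consequence in InNL}
\institute{}
\maketitle

\begin{abstract}
The nonassociative Lambek calculus stays decidable in polynomial time when
finitely many assumptions are added. So does its classical version with one
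negation. We settle the corresponding problem for the involutive calculus
$\InNL$, which has two mutually inverse negations. Although provability in
$\InNL$ is polynomial, there is a fixed finite set of assumptions whose
consequences form a $\Sigma^0_1$-complete set. The proof restricts cuts to
iterated negations of subformulas, and uses the remaining cuts to compute with
sets of integers. Undecidability persists in the presence of weakening,
associativity and distributive additives. As applications, the
multiplicative-exponential fragment of nonassociative, noncyclic classical
linear logic is undecidable, and $\InNL$-grammars with assumptions generate all
recursively enumerable languages without the empty word.
\end{abstract}

\section{Introduction}

A type logic is seldom used on its own. Subtyping and other facts about a
particular language enter as \emph{assumptions}, or nonlogical axioms, and one
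needs to know which sequents follow from them. This is the problem of
\emph{finitary consequence}. In algebraic terms it is the word problem for the
ordered algebras of the logic.

For the associative Lambek calculus the problem is undecidable, and grammars
with assumptions generate all recursively enumerable (r.e.) languages without
the empty word~\cite{Bus82}. The nonassociative calculus $\NL$~\cite{Lam61}
behaves much better. Buszkowski~\cite{Bus05} proved that its finitary
consequence relation is decidable in polynomial time, and that its grammars
remain context-free. Polynomial time survives the addition of exchange, unary
modalities or a unit~\cite{Bus05,Bul09}. It also survives the addition of a
classical negation~\cite{Bus16}, which yields the calculus $\CNL$ of de Groote
and Lamarche~\cite{GroLam02}. The known undecidability results in this family
use the \emph{additive} connectives. They start with Chvalovsk\'y's theorem for
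the full nonassociative Lambek calculus~\cite{Chv15}, which was later carried
over to involutive and exponential extensions~\cite{Bus16,Tan19,Tan20}.

A noncommutative product naturally comes with two negations, $A^\sim$ and
$A^-$, as in Abrusci's noncommutative linear logic~\cite{Abr91}. $\CNL$
identifies them. Keeping them apart gives the \emph{involutive nonassociative
Lambek calculus} $\InNL$. Buszkowski~\cite{Bus17,Bus19} showed that $\InNL$ has
cut-elimination, is decidable in polynomial time, and has context-free grammars;
see P{\l}aczek~\cite{Pla21} for the version with constants. These results
concern the logic without assumptions. They left open whether finitary
consequence in $\InNL$ is polynomial, or even decidable, and to our knowledge
the question has not been answered since.

In this paper we show that it is undecidable, already for one fixed set of
assumptions. The reason is that double negation in $\InNL$ is an automorphism of
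infinite order, so a formula can carry an integer. Cut adds such integers and
the product tests them for equality. By a theorem of Je\.z and
Okhotin~\cite{JezOkh16}, addition and intersection suffice to generate every
r.e.\ set of integers. Their theorem is the source of undecidability in our
reduction. It builds on Je\.z's work on unary conjunctive
grammars~\cite{Jez08}, which has also been used to analyse time shifts in
temporal description logics~\cite{BouGnaTho25}.

Section~\ref{sec:idea} describes the reduction informally, and
Section~\ref{sec:innl} proves it correct. In Section~\ref{sec:beyond} we isolate
what the reduction needs and extend it to every logic between $\InNL$ and the
distributive involutive full Lambek calculus with weakening. This contrasts with
the full Lambek calculus with weakening, whose consequence relation is
decidable~\cite{BloAlt05}. We then apply the result to linear logic and to type
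grammars.

\section{Computing with Double Negations: the idea}\label{sec:idea}

Write $A^{(n)}$ for $A$ followed by $n$ negations ${}^\sim$ if $n\geq0$, and by
$-n$ negations ${}^-$ if $n<0$. Contraposing twice turns $A\Ra B$ into
$A^{(2)}\Ra B^{(2)}$, and $(A\ot B)^{(2)}$ is equivalent to
$A^{(2)}\ot B^{(2)}$. An assumption is therefore available together with all its
even shifts.

Fix a set $\Phi$ of assumptions and consider the sets of integers
\[
S(A,B)=\{n\in\ZZ \mid \Phi\vdash A\Ra B^{(2n)}\}.
\]
If $m\in S(A,B)$ and $n\in S(B,C)$, shift the second sequent and apply cut:
\[
\infer[cut]{A\Ra C^{(2m+2n)}}{A\Ra B^{(2m)} & B^{(2m)}\Ra C^{(2m+2n)}}
\]
If $n$ lies in both $S(A,B)$ and $S(A',B')$, monotonicity of the product gives
$A\ot A'\Ra (B\ot B')^{(2n)}$. Hence
\begin{align*}
S(A,C)&\supseteq S(A,B)+S(B,C),\\
S(A\ot A',B\ot B')&\supseteq S(A,B)\cap S(A',B'),
\end{align*}
where $+$ is elementwise addition. This suggests representing an unknown set $X$
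of integers as $S(l_X,r_X)$, for two variables $l_X$ and $r_X$, and writing
recursive definitions of such sets as assumptions.

The work lies in showing that nothing else becomes provable. There are two
sources of unintended proofs. The first is that assumptions can be chained in
the wrong order. For example, the obvious rendering of $Z\supseteq X+X$ is
\[
l_Z\Ra l_X,\qquad r_X\Ra l_X,\qquad r_X\Ra r_Z,
\]
but this allows any positive number of summands. We will place a \emph{marker}
next to $l_X$, recording what must be done once $r_X$ is reached. Nested markers
then act as a call stack.

The second source is cut. It cannot be eliminated in the presence of
assumptions, and a cut-formula may mix products and negations in a way that has
no reading as a computation. We will restrict cuts to iterated negations of
subformulas. A parity argument then turns every proof into a sequence of
rewriting steps.

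\section{The case of $\InNL$}\label{sec:innl}

\begin{figure}[t]
\fbox{\begin{minipage}{0.97\textwidth}
Initial sequents and cut:
\[
\infer[init]{A\Ra A}{}
\hspace{2cm}
\infer[cut]{A\Ra C}{A\Ra B & B\Ra C}
\]
Contraposition and rotation (applicable in both directions):
\[
\infer=[neg]{B^\sim\Ra A^\sim}{A\Ra B}
\hspace{2cm}
\infer=[rot]{B\ot C^\sim\Ra A^\sim}{A\ot B\Ra C}
\]
\end{minipage}}
\caption{The calculus $\InNL$.}\label{fig:innl}
\end{figure}

Formulas are built from variables using $\ot$, ${}^\sim$ and ${}^-$. We identify
$A^{\sim-}$ and $A^{-\sim}$ with $A$ wherever they occur. Every formula is then
uniquely of the form $B^{(n)}$, with $B$ a variable or a product. A
\emph{sequent} is an expression $A\Ra B$. We write $\Phi\vdash A\Ra B$ if
$A\Ra B$ has a proof in the calculus of Fig.~\ref{fig:innl} with the members of
$\Phi$ as additional initial sequents. Assumptions are not closed under
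substitution.

\begin{definition}
An \emph{involutive residuated groupoid} is a poset with a binary operation
$\ot$ and mutually inverse order-reversing maps ${}^\sim$ and ${}^-$ such that
\begin{equation}\label{eq:rot}
x\ot y\leq z \quad\text{iff}\quad y\ot z^\sim\leq x^\sim .
\end{equation}
\end{definition}

These are the algebras of $\InNL$~\cite{Bus17}. A valuation \emph{satisfies}
$A\Ra B$ if the value of $A$ is below that of $B$. By the usual Lindenbaum
construction, $\Phi\vdash A\Ra B$ iff every valuation that satisfies $\Phi$ in
such an algebra satisfies $A\Ra B$. Our results therefore do not depend on the
choice of calculus.

\begin{lemma}\label{lem:basic}
In an involutive residuated groupoid put $x\ld z=(z^-\ot x)^\sim$. Then
$x\ot y\leq z$ iff $y\leq x\ld z$, the product is monotone, and
$\sigma\colon x\mapsto x^{\sim\sim}$ is an automorphism.
\end{lemma}
\begin{proof}
By~(\ref{eq:rot}), $x\ot y\leq z$ is equivalent to $z^-\ot x\leq y^-$, and hence
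to $y\leq x\ld z$. It is also equivalent to $x\leq(y\ot z^\sim)^-$. So $\ot$ is
residuated in both arguments, and in particular monotone. The map $\sigma$ is an
order automorphism that commutes with the negations. Three applications
of~(\ref{eq:rot}) show that $x\ot y\leq z$ iff
$\sigma x\ot\sigma y\leq\sigma z$. As $z$ is arbitrary,
$\sigma(x\ot y)=\sigma x\ot\sigma y$.\qed
\end{proof}

\begin{definition}
Given $\Phi$ and $A\Ra B$, let $T$ be the least set that contains the formulas of
these sequents, is closed under both negations, and contains $C$ and $D$ whenever
it contains $C\ot D$. A proof from $\Phi$ is \emph{analytic} if each of its
sequents has the form $C\Ra E$ or $C\ot D\Ra E$ with $C,D,E\in T$.
\end{definition}

In particular, every cut-formula of an analytic proof lies in $T$. The next
lemma is the analogue for $\InNL$ of the subformula property for $\NL$ with
assumptions~\cite{Bus05}. We prove it with a canonical model in the style of
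Routley and Meyer~\cite{RouMey73}.

\begin{lemma}\label{lem:analytic}
If $\Phi\vdash A\Ra B$, then $A\Ra B$ has an analytic proof from $\Phi$.
\end{lemma}
\begin{proof}
Keep $T$ fixed and write $\vdash_T$ for analytic provability from $\Phi$. For
$C,D\in T$ put $C\preceq D$ iff $\vdash_T C\Ra D$. This is a preorder, and both
negations reverse it. Moreover,
\begin{equation}\label{eq:mono}
C\preceq C',\ D\preceq D'\text{ and }\vdash_T C'\ot D'\Ra E
\quad\text{imply}\quad \vdash_T C\ot D\Ra E .
\end{equation}
Indeed, $rot$ and a cut on $C'^\sim$ give $D'\ot E^\sim\Ra C^\sim$. Then $rot$
and a cut on $D'^\sim$ give $E^\sim\ot C^{\sim\sim}\Ra D^\sim$, and it remains to
rotate back twice.

Let $\mathcal U$ be the set of upward closed subsets of $(T,\preceq)$. The map
$U\mapsto U^\circ=\{C^\sim\mid C\in T\setminus U\}$ is a permutation of
$\mathcal U$. Let $Q(U,V,W)$ hold if there are no $C\in U$, $D\in V$ and
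$E\in T\setminus W$ with $\vdash_T C\ot D\Ra E$. By the rule $rot$,
\begin{equation}\label{eq:Q}
Q(U,V,W)\quad\text{iff}\quad Q(V,W^\circ,U^\circ).
\end{equation}
For $X,Y\subseteq\mathcal U$ define
\begin{align*}
X\ot Y&=\{W\mid Q(U,V,W)\text{ for some }U\in X,\ V\in Y\},\\
X^\sim&=\{U^\circ\mid U\notin X\},
\end{align*}
and let ${}^-$ be the inverse of ${}^\sim$. The inclusion $X\ot Y\subseteq Z$
fails iff $Q(U,V,W)$ holds for some $U\in X$, $V\in Y$, $W\notin Z$.
By~(\ref{eq:Q}) this happens iff $Y\ot Z^\sim\subseteq X^\sim$ fails. So the
powerset of $\mathcal U$ is an involutive residuated groupoid.

For $C\in T$ put $\widehat C=\{U\in\mathcal U\mid C\in U\}$. The map
$C\mapsto\widehat C$ commutes with the negations, and
$\widehat C\subseteq\widehat D$ iff $C\preceq D$. We claim that
$\widehat C\ot\widehat D=\widehat{C\ot D}$ whenever $C\ot D\in T$. The inclusion
$\subseteq$ follows from the initial sequent $C\ot D\Ra C\ot D$. Conversely, let
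$C\ot D\in W$, and let $U$ and $V$ be the upward closures of $C$ and $D$. Then
$Q(U,V,W)$ holds by~(\ref{eq:mono}).

Thus the valuation $p\mapsto\widehat p$ sends each $C\in T$ to $\widehat C$. It
satisfies $\Phi$, and hence $A\Ra B$. This means that $A\preceq B$.\qed
\end{proof}

\subsection{Proof of Undecidability}

Undecidability will follow at once from our main theorem.

\begin{theorem}\label{thm:main}
For every r.e.\ set $S\subseteq\ZZ$ there are a finite set $\Phi$ of sequents and
variables $l,r$ such that, for all $n\in\ZZ$,
\[
\Phi\vdash l\Ra r^{(2n)}\quad\text{iff}\quad n\in S .
\]
\end{theorem}

The proof takes three steps.

\medskip\noindent\textbf{Step 1: from proofs to rewriting.}
For a variable $p$ and $i\in\ZZ$, write $p[i]$ for $p^{(2i)}$ and call it an
\emph{atom}. A \emph{term} is a formula built from atoms using $\ot$ only. The
\emph{shift} $t[i]$ of a term $t$ is obtained by replacing each of its atoms
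$p[j]$ by $p[j+i]$.

A \emph{shift system} $R$ is a finite set of rules $s\to t$ between terms. A
rewriting step replaces one occurrence of a subterm $s[i]$ by $t[i]$, where
$s\to t$ is in $R$ and $i\in\ZZ$. Nothing is ever substituted for a variable. A
\emph{root step} is one that replaces the whole term. We write $\red$ for
rewriting in zero or more steps. Note that $s\red t$ iff $s[1]\red t[1]$. Put
$\Phi_R=\{s\Ra t\mid (s\to t)\in R\}$.

\begin{lemma}\label{lem:rewrite}
For all terms $s,t$ we have $\Phi_R\vdash s\Ra t$ iff $s\red t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, the value of a term $u[i]$ is the image under
$\sigma^i$ of the value of $u$. So a valuation satisfying $\Phi_R$ satisfies all
shifts of its members. Since the product is monotone, $s\red t$ implies
$\Phi_R\vdash s\Ra t$.

For the converse, take an analytic proof of $s\Ra t$
(Lemma~\ref{lem:analytic}). Every $C\in T$ is of the form $u^{(2i)}$ or
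$u^{(2i+1)}$ for a term $u$. Call $C$ \emph{even} or \emph{odd} accordingly, and
in both cases put $|C|=u[i]$. Neither the parity nor $|C|$ depends on the choice
of $u$. We have $|C^\sim|=|C|$ for even $C$, and $|C^\sim|=|C|[1]$ for odd $C$.

Call a sequent \emph{good} if it falls under one of the following lines, with
$C,D,E\in T$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{(a)} & C\Ra E & C,E\text{ even} & |C|\red|E|\\
\text{(b)} & C\Ra E & C,E\text{ odd} & |E|\red|C|\\
\text{(c)} & C\ot D\Ra E & C,D,E\text{ even} & |C|\ot|D|\red|E|\\
\text{(d)} & C\ot D\Ra E & C\text{ even},\ D,E\text{ odd} & |E|\ot|C|\red|D|\\
\text{(e)} & C\ot D\Ra E & D\text{ even},\ C,E\text{ odd} & |D|[-1]\ot|E|\red|C|
\end{array}
\]
A sequent can be read in both formats only if its antecedent is a product
$C\ot D\in T$. Then $C$ and $D$ are terms, so only (a) and (c) can apply, and
these say the same thing. We show by induction that every sequent in the proof
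is good.

\tcase Initial sequents and assumptions fall under (a) or (b).

\tcase The rule $neg$. All formulas involved lie in $T$. The rule takes the
parities of (a) to those of (b) and leaves the rewriting condition unchanged. It
takes the parities of (b) to those of (a) and shifts the condition by~$1$. So it
preserves goodness in both directions.

\tcase The rule $rot$. It replaces $(C,D,E)$ by $(D,E^\sim,C^\sim)$. This takes
(c) to (d) and (d) to (e) with the condition unchanged. It takes (e) to (c) with
the condition shifted by~$1$. Again goodness is preserved in both directions.

\tcase The rule $cut$. The right premise is $E\Ra E'$ with $E,E'\in T$ of equal
parity. If they are even then $|E|\red|E'|$, and we append this sequence to the
one in (a) or (c). If they are odd then $|E'|\red|E|$, and we perform these steps
before the sequence in (b), (d) or (e).

The endsequent is therefore good, which by (a) means $s\red t$.\qed
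\end{proof}

\noindent\textbf{Step 2: systems over the integers.}
We use the following result.

\begin{theorem}[Je\.z and Okhotin~\cite{JezOkh16}]\label{thm:JO}
Every r.e.\ set $S\subseteq\ZZ$ is a component of the least solution of a finite
system $X_i=\varphi_i(X_1,\ldots,X_n)$, $1\leq i\leq n$, over subsets of $\ZZ$.
Here each $\varphi_i$ is built from the unknowns and ultimately periodic
constants by union, intersection and elementwise addition.
\end{theorem}

An \emph{integer system} is a finite set of inclusions of the forms
\[
Z\supseteq\{k\}\quad(k\in\ZZ),\qquad Z\supseteq X+Y,\qquad Z\supseteq X\cap Y .
\]
We write $S_Z$ for the value of the unknown $Z$ in the least solution. Thus
$n\in S_Z$ iff this can be derived by finitely many applications of the
inclusions.

Theorem~\ref{thm:JO} holds for integer systems too. Replacing $=$ by $\supseteq$
does not change the least solution, and we may give each subexpression an unknown
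of its own. An inclusion $Z\supseteq X\cup Y$ becomes $Z\supseteq X\cap X$ and
$Z\supseteq Y\cap Y$. An ultimately periodic constant is a finite union of sets
$\{k+jq\mid j\geq0\}$ with $k,q\in\ZZ$. Such a set is defined by
$Z\supseteq\{k\}$, $P\supseteq\{q\}$ and $Z\supseteq Z+P$.

\medskip\noindent\textbf{Step 3: the simulation.}
Given an integer system, take variables $l_Z,r_Z$ for each unknown $Z$, and
variables $m_\rho,m'_\rho$ for each inclusion $\rho$. The latter variables and
their shifts are the \emph{markers}. The associated shift system has the rules
$m\to m[1]$ and $m\to m[-1]$ for each marker variable $m$, and the following
rules for each $\rho$.
\[
\begin{array}{l@{\qquad}l}
\rho & \text{rules}\\ \hline
Z\supseteq\{k\} & l_Z\to r_Z[k]\\[2pt]
Z\supseteq X+Y & l_Z\to m_\rho\ot l_X,\quad
   m_\rho\ot r_X\to m'_\rho\ot l_Y,\quad m'_\rho\ot r_Y\to r_Z\\[2pt]
Z\supseteq X\cap Y & l_Z\to m_\rho\ot(l_X\ot l_Y),\quad
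   m_\rho\ot(r_X\ot r_Y)\to r_Z
\end{array}
\]
Inspection of the rules gives three properties.
\begin{description}
\item[finality:] No rule applies to an atom $r_Z[i]$.
\item[stability:] A marker rewrites to all its shifts and to nothing else. A term
that is not a marker never rewrites to a marker.
\item[control:] A root step on a product requires its left factor to be a marker.
That marker determines the rule and the shift.
\end{description}

\begin{lemma}\label{lem:sim}
$l_Z[i]\red r_W[j]$ iff $W=Z$ and $j-i\in S_Z$.
\end{lemma}
\begin{proof}
From right to left, use induction on the derivation of $j-i\in S_Z$. The case of
a constant is immediate. For $Z\supseteq X+Y$, choose $h$ with $h-i\in S_X$ and
$j-h\in S_Y$ derived earlier. The induction hypothesis and \textbf{stability}
give
\begin{equation}\label{eq:sum}
\begin{split}
l_Z[i]&\to m_\rho[i]\ot l_X[i]\red m_\rho[h]\ot r_X[h]\\
&\to m'_\rho[h]\ot l_Y[h]\red m'_\rho[j]\ot r_Y[j]\to r_Z[j].
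\end{split}
\end{equation}
For $Z\supseteq X\cap Y$ they give
\begin{equation}\label{eq:meet}
l_Z[i]\to m_\rho[i]\ot(l_X[i]\ot l_Y[i])\red
m_\rho[j]\ot(r_X[j]\ot r_Y[j])\to r_Z[j].
\end{equation}

From left to right, use induction on the length of the rewriting sequence. Its
first step uses the first rule of an inclusion $\rho$ with left-hand side $Z$.

\tcase $\rho$ is $Z\supseteq\{k\}$. The step produces $r_Z[i+k]$, and by
\textbf{finality} the sequence ends there.

\tcase $\rho$ is $Z\supseteq X+Y$. The sequence ends in an atom, so every product
in it is followed by a root step sooner or later. Until that step the two factors
are rewritten separately. By \textbf{stability} and \textbf{control}, the next
two root steps use the second and the third rule of $\rho$. By \textbf{finality}
nothing follows them. So $W=Z$ and the sequence has the form~(\ref{eq:sum}) for
some $h$. It contains shorter sequences $l_X[i]\red r_X[h]$ and
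$l_Y[h]\red r_Y[j]$. Hence $j-i\in S_X+S_Y\subseteq S_Z$.

\tcase $\rho$ is $Z\supseteq X\cap Y$. In the same way, $W=Z$ and the sequence
has the form~(\ref{eq:meet}), with no root step in the middle part. So it
contains a sequence $l_X[i]\ot l_Y[i]\red r_X[j]\ot r_Y[j]$. As $l_X[i]$ never
becomes a marker, \textbf{control} shows that this sequence has no root step
either. It therefore splits into $l_X[i]\red r_X[j]$ and $l_Y[i]\red r_Y[j]$.
Hence $j-i\in S_X\cap S_Y\subseteq S_Z$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Step~2 there is an integer system with $S=S_Z$ for some $Z$. Let $R$ be its
shift system, and put $\Phi=\Phi_R$, $l=l_Z$ and $r=r_Z$. Now apply
Lemmas~\ref{lem:rewrite} and~\ref{lem:sim}.\qed
\end{proof}

\begin{theorem}
Finitary consequence in $\InNL$ is undecidable. There is a finite set $\Phi$ whose
set of consequences is $\Sigma^0_1$-complete.
\end{theorem}
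\begin{proof}
The consequences of a finite set are r.e. Apply Theorem~\ref{thm:main} to a
$\Sigma^0_1$-complete set $S$.\qed
\end{proof}

\begin{remark}
The infinite order of double negation is essential. Fix $k\geq1$ and identify
$A^{(2k)}$ with $A$ for every formula $A$; the case $k=1$ is $\CNL$. The model in
Lemma~\ref{lem:analytic} then satisfies $\sigma^k=\mathrm{id}$, because
$X^{\sim\sim}=\{U^{\circ\circ}\mid U\in X\}$ and
$U^{\circ\circ}=\{C^{\sim\sim}\mid C\in U\}$. So the lemma still holds. For an
input of size $N$ the set $T$ now has $O(kN)$ elements, and the analytically
provable sequents can be generated in polynomial time. Such periodic extensions
were studied by Buszkowski~\cite{Bus19}, who reduced provability in $\InNL$ to
provability in them. No computable reduction of this kind exists for consequence.
\end{remark}

\section{What the Reduction Needs}\label{sec:beyond}

The simulation does not depend on the operation in the terms being the product of
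the logic. It needs a definable binary operation $\circ$ with three properties.
\begin{enumerate}
\item \textbf{monotonicity:} $\circ$ preserves the order in both arguments.
\item \textbf{equivariance:} $\sigma(x\circ y)=\sigma x\circ\sigma y$.
\item \textbf{freeness:} in some model, the only inequalities between
$\circ$-terms are those given by rewriting.
\end{enumerate}
The product itself loses freeness under weakening, since $m\ot x\leq x$ erases
markers. We use instead $x\circ y=d\ld(x\ot y)$, where $d$ is a new variable
assumed to be fixed by $\sigma$.

Let $\WW$ be the class of involutive residuated groupoids whose order is a
distributive lattice, and whose product is associative and has the greatest
element $1$ as its unit. With $0=1^\sim$, these are the algebras of the
distributive involutive full Lambek calculus with weakening.

To construct members of $\WW$ we place a reversed copy of an algebra below the
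original. This way of adding an involution is well known~\cite{Jen03,GalRaf04}.
We twist it by an automorphism, much as in the kites of~\cite{DvuKow14}. Recall
that an \emph{integral residuated lattice} is a lattice with a monoid operation
whose unit is the greatest element, and with operations $\ld$ and $/$ such that
$ab\leq c$ iff $b\leq a\ld c$ iff $a\leq c/b$.

\begin{lemma}\label{lem:twist}
Let $\mathbf B$ be a distributive integral residuated lattice with an
automorphism $\tau$. There is $\mathbf A\in\WW$ that extends the order, the
product and the operation $\ld$ of $\mathbf B$, and in which
$a^{\sim\sim}=\tau a$ for all $a\in B$.
\end{lemma}
\begin{proof}
Let $A=B\cup\{\overline a\mid a\in B\}$. All barred elements lie below $B$, and
$\overline a\leq\overline b$ iff $b\leq a$. This is a distributive lattice with
least element $\overline 1$. For $a,b\in B$ define
\begin{gather*}
a^\sim=\overline a,\qquad \overline a^{\,\sim}=\tau a,\qquad
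a\ot b=ab,\qquad \overline a\ot\overline b=\overline 1,\\
a\ot\overline b=\overline{b/a},\qquad
\overline b\ot a=\overline{(\tau^{-1}a)\ld b}.
\end{gather*}
The map ${}^\sim$ is a dual order automorphism. Let ${}^-$ be its inverse.

To check~(\ref{eq:rot}), record for a triple $(x,y,z)$ which entries are unbarred
($+$) and which are barred ($-$). The map $(x,y,z)\mapsto(y,z^\sim,x^\sim)$ has
four orbits on these patterns.

\tcase $\{(+,+,-)\}$. The inequality $x\ot y\leq z$ is always false.

\tcase $\{(-,-,+)\}$ and $\{(+,-,+),(-,-,-),(-,+,+)\}$. It is always true.

\tcase $\{(+,+,+),(+,-,-),(-,+,-)\}$. Starting from $(a,b,c)$, the successive
inequalities are
\[
ab\leq c,\qquad \overline{c/b}\leq\overline a,\qquad
\overline{a\ld c}\leq\overline b,\qquad \tau a\,\tau b\leq\tau c .
\]
These are equivalent in $\mathbf B$.

Clearly $1$ is a unit. Associativity with exactly one barred factor amounts to the
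identities $c/(ab)=(c/b)/a$, $\,b\ld(c/a)=(b\ld c)/a$ and
$(ab)\ld c=b\ld(a\ld c)$ of $\mathbf B$. With two or three barred factors both
bracketings give $\overline 1$, since $1/a=a\ld 1=1$. Finally, $B$ is upward
closed in $A$. So for $a,c\in B$ the greatest $x$ with $a\ot x\leq c$ is the same
in both algebras.\qed
\end{proof}

\begin{theorem}\label{thm:interval}
For every r.e.\ set $S\subseteq\ZZ$ there are a finite set $\Psi$ of
$\InNL$-sequents and variables $l,r$ such that:
\begin{enumerate}
\item[(i)] $\Psi\vdash l\Ra r[n]$ for all $n\in S$;
\item[(ii)] some valuation in a member of $\WW$ satisfies $\Psi$ and refutes
$l\Ra r[n]$ for all $n\notin S$.
\end{enumerate}
Hence finitary consequence is undecidable in every extension of $\InNL$ that is
sound for $\WW$.
\end{theorem}
\begin{proof}
Take $R,l,r$ from the proof of Theorem~\ref{thm:main}, so that $l\red r[n]$ iff
$n\in S$. For a new variable $d$, translate terms by $p[i]^\bullet=p[i]$ and
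$(s\ot t)^\bullet=d\ld(s^\bullet\ot t^\bullet)$. Put
\[
\Psi=\{s^\bullet\Ra t^\bullet\mid (s\to t)\in R\}\cup\{d\Ra d[1],\ d[1]\Ra d\}.
\]
Under a valuation satisfying $\Psi$, the operation $d\ld(x\ot y)$ has
\textbf{monotonicity} and \textbf{equivariance} by Lemma~\ref{lem:basic}. As in
Lemma~\ref{lem:rewrite}, $s\red t$ then implies
$\Psi\vdash s^\bullet\Ra t^\bullet$. This proves (i).

For (ii) we establish \textbf{freeness}. Let $\mathcal D$ consist of all sets $U$
of terms such that $s\red t$ and $t\in U$ imply $s\in U$. It is closed under
arbitrary unions and intersections. Put
\[
\dn t=\{s\mid s\red t\},\qquad
U*V=\bigcup\{\dn(u\ot v)\mid u\in U,\ v\in V\}.
\]
The operation $*$ preserves unions in each argument, and
$\dn s*\dn t=\dn(s\ot t)$.

Let $B$ be the ordinal sum of four blocks, listed from the bottom up:
\[
\mathcal D\ <\ \{\mu\}\ <\ \mathcal D\times\{0,1\}\ <\ \{1\}.
\]
The third block has the product order. Then $B$ is a complete distributive lattice
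with least element $\emptyset\in\mathcal D$. Let its top element $1$ be the unit,
and on the third block put
\[
(U,\varepsilon)\,(V,\eta)=
\begin{cases}
U*V & \text{if }\varepsilon=0,\\
(U*V)\cup V & \text{if }\varepsilon=1,\ \eta=0,\\
\mu & \text{if }\varepsilon=\eta=1 .
\end{cases}
\]
All other products of two non-units are $\emptyset$.

A product of two non-units lies in one of the two lowest blocks. So any product of
three non-units is $\emptyset$, and the operation is associative. In each
argument it is monotone, preserves $\emptyset$, and preserves nonempty joins
within a block. A nonempty join in $B$ is computed in the highest block that the
family meets. Hence the product preserves all joins in each argument, and so has
residuals. We obtain a distributive integral residuated lattice $\mathbf B$.
Shifting all terms by $1$ induces an automorphism $\tau$ of $\mathbf B$.

Let $\mathbf A$ be given by Lemma~\ref{lem:twist}. Interpret $d$ as
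$(\emptyset,1)$, which is fixed by $\tau$, and every other variable $p$ as
$(\dn p,0)$. The products of $(\emptyset,1)$ with $(V,0)$, $(V,1)$ and $1$ are
$V$, $\mu$ and $(\emptyset,1)$ respectively. It follows that
$(\emptyset,1)\ld W=(W,0)$ for $W\in\mathcal D$, and so
\[
(\emptyset,1)\ld\bigl((U,0)\ot(V,0)\bigr)=(U*V,0).
\]
By induction, $t^\bullet$ has the value $(\dn t,0)$ for every term $t$ not
containing $d$. Thus $s^\bullet\Ra t^\bullet$ is satisfied iff $s\red t$, which
proves (ii).

In any extension of $\InNL$ sound for $\WW$, the sequent $l\Ra r[n]$ therefore
follows from $\Psi$ iff $n\in S$.\qed
\end{proof}

The theorem covers $\InNL$ extended by any combination of the constants $1$ and
$0$, weakening, associativity, and additives with or without distribution.

\subsection{An application: the exponential}

Tanaka~\cite{Tan19,Tan20} introduced the nonassociative, noncommutative classical
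linear logic $\NAC$, and proved it undecidable by way of its additives. He also
showed that the intuitionistic version with left weakening is
decidable~\cite{Tan20}.

By the Lindenbaum construction, the additive-free fragment of $\NAC$ is complete
for unital involutive residuated groupoids with an \emph{exponential}. This is a
monotone map $!$ satisfying
\[
{!x}\leq x,\qquad {!x}\leq{!!x},\qquad {!1}=1,\qquad
{!x}\ot{!y}\leq{!(x\ot y)},
\]
whose values are idempotents below $1$ that commute and associate with all
elements.

\begin{corollary}
Provability is undecidable in the additive-free fragment of $\NAC$. The same holds
for every extension that is sound for the members of $\WW$ equipped with an
exponential, and in particular for $\NAC$ with weakening.
\end{corollary}
\begin{proof}
We internalise assumptions in the standard way, cf.~\cite{Tan19}. Take $\Psi$ from
Theorem~\ref{thm:interval} for an undecidable $S$. Let $e$ be the product of the
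formulas ${!(A\ld B)}$ for $A\Ra B$ in $\Psi$. In every model, $e$ is an
idempotent below $1$ that commutes and associates with all elements.

By induction on proofs, $\Psi\vdash A\Ra B$ implies that $e\ot A\leq B$ is valid.
Initial sequents use $e\leq1$, assumptions use $e\leq A\ld B$, and $cut$ uses
idempotence. For $neg$, by~(\ref{eq:rot}) we have $A\ot e\leq B$ iff
$e\ot B^\sim\leq A^\sim$. For $rot$, we have $A\ot(B\ot e)\leq C$ iff
$(B\ot e)\ot C^\sim\leq A^\sim$. Hence $e\ot l\Ra r[n]$ is provable for $n\in S$.

In the algebra of Theorem~\ref{thm:interval}(ii), put ${!1}=1$ and let ${!x}$ be
the least element for $x\neq1$. This is an exponential, because the least element
is a zero for the product. The valuation satisfies $\Psi$, so $e$ has the value
$1$. It therefore refutes $e\ot l\Ra r[n]$ for $n\notin S$.\qed
\end{proof}

\subsection{An application: type grammars}

An \emph{$\InNL$-grammar with assumptions} consists of a finite set $\Phi$ of
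sequents, a goal formula $G$, and finitely many formulas (\emph{types}) for each
letter of a finite alphabet $\Sigma$. A \emph{parse} of $a_1\cdots a_n\in\Sigma^+$
is a bracketed product of types of $a_1,\ldots,a_n$, in this order. A word is
\emph{generated} if $\Phi\vdash\Gamma\Ra G$ for one of its parses $\Gamma$. For
$\Phi=\emptyset$ the generated language is context-free~\cite{Bus19}.

\begin{theorem}
$\InNL$-grammars with assumptions generate exactly the r.e.\ languages
$L\subseteq\Sigma^+$.
\end{theorem}
\begin{proof}
Generated languages are clearly r.e. Conversely, let $L$ be r.e. Fix a computable
injection $\kappa$ from $\Sigma^+$ into the powers of $3$. By Step~2 there is an
integer system with distinct unknowns $N$, $F$ and $J_a$ ($a\in\Sigma$) such that
\begin{gather*}
S_N=\{\kappa(v)\mid v\in\Sigma^+\},\qquad S_F=\{-\kappa(v)\mid v\in L\},\\
S_{J_a}=\{\kappa(va)-\kappa(v)\mid v\in\Sigma^+\}.
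\end{gather*}
For $v\in\Sigma^+$ we have
\begin{equation}\label{eq:sidon}
j\in S_N\text{ and }j-\kappa(v)\in S_{J_a}\quad\text{iff}\quad j=\kappa(va).
\end{equation}
Indeed, suppose that $j=\kappa(x)$ and $\kappa(x)+\kappa(y)=\kappa(v)+\kappa(ya)$.
Comparing ternary digits shows that the multisets $\{x,y\}$ and $\{v,ya\}$ are
equal. Since $y\neq ya$, we get $y=v$ and $x=va$.

Extend the associated shift system by a variable $u$, by markers $m_a$
($a\in\Sigma$) with their shifting rules, and by the rules
\[
u\to l_{J_a},\qquad u\to l_F,\qquad r_{J_a}\ot(m_a\ot r_N)\to u .
\]
Call the last one the \emph{reading rule}, and the whole system $R'$.
\textbf{Stability} still holds. No reduct of an atom $l_Z[i]$ contains $u$ or any
$m_a$. So the new rules never apply to these reducts, and Lemma~\ref{lem:sim}
holds for $R'$.

The grammar has assumptions $\Phi_{R'}$ and goal $r_F$. It gives each letter $a$
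the types $u[\kappa(a)]$ and $m_a\ot l_N$. By Lemma~\ref{lem:rewrite} it generates
$w$ iff $\Gamma\red r_F$ for some parse $\Gamma$ of $w$. By Lemma~\ref{lem:sim},
$u[\kappa(w)]\red r_F$ iff $w\in L$. The same lemma gives, for $j=\kappa(va)$,
\[
u[\kappa(v)]\ot(m_a\ot l_N)\red r_{J_a}[j]\ot(m_a[j]\ot r_N[j])\to u[j].
\]
So every word $w$ has a left-bracketed parse that rewrites to $u[\kappa(w)]$, and
all words in $L$ are generated.

For the converse, call a parse \emph{composite} if it is a product
$\Gamma_1\ot\Gamma_2$ of parses of shorter words. Since $\Gamma_1$ never becomes a
marker, the first root step on a composite parse uses the reading rule. We prove
two claims about a parse $\Gamma$ of $w$.

\tcase \emph{If $\Gamma\red m_a[j]\ot r_N[j]$, then $w=a$ and $j\in S_N$.}
No reduct of a shift of $u$ contains $m_a$. This excludes the types
$u[\kappa(b)]$. It also excludes composite parses: without a root step the left
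factor is never a marker, and the first root step yields a shift of $u$. So
$\Gamma$ is a type $m_b\ot l_N$. No reduct of this type admits a root step. Hence
$b=a$ and $l_N\red r_N[j]$, so $j\in S_N$.

\tcase \emph{If $\Gamma$ rewrites to an atom $t$, then $u[\kappa(w)]\red t$.}
We use induction on the length of $w$. The claim is trivial for the type
$u[\kappa(a)]$, and the type $m_a\ot l_N$ never becomes an atom. If
$\Gamma=\Gamma_1\ot\Gamma_2$ is composite, its first root step provides $a$ and
$j$ with
\[
\Gamma_1\red r_{J_a}[j],\qquad \Gamma_2\red m_a[j]\ot r_N[j],\qquad u[j]\red t .
\]
By the first claim $j\in S_N$ and $w=va$, where $\Gamma_1$ is a parse of $v$. By
the induction hypothesis $u[\kappa(v)]\red r_{J_a}[j]$, so
$j-\kappa(v)\in S_{J_a}$ by Lemma~\ref{lem:sim}. Now~(\ref{eq:sidon}) gives
$j=\kappa(w)$.

The second claim with $t=r_F$ shows that every generated word lies in $L$.\qed
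\end{proof}

\medskip\noindent
{\bf Concluding Remark:}
Our countermodels are infinite. Consequence over \emph{finite} involutive
residuated groupoids is a different relation. There $\sigma$ has finite order, so
$p\Ra p[1]$ entails $p[1]\Ra p$, whereas by Lemma~\ref{lem:rewrite} it does not do
so in $\InNL$. We leave open whether consequence over finite algebras is
decidable. Extending our reduction would require control over the least solutions
of an integer system modulo every positive integer, which Theorem~\ref{thm:JO}
does not provide.

\begin{thebibliography}{99}

\bibitem{Abr91}
V.~M. Abrusci. Phase semantics and sequent calculus for pure noncommutative
classical linear propositional logic. \emph{J. Symb. Log.}, 56(4):1403--1451, 1991.

\bibitem{BloAlt05}
W.~J. Blok and C.~J. van Alten. On the finite embeddability property for
residuated ordered groupoids. \emph{Trans. Amer. Math. Soc.}, 357, 2005.

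\bibitem{BouGnaTho25}
C.~Bourgaux, A.~Gnatenko, and M.~Thomazo. Analysing temporal reasoning in
description logics using formal grammars. arXiv:2508.00575, 2025.

\bibitem{Bul09}
M.~Buli\'nska. On the complexity of nonassociative Lambek calculus with unit.
\emph{Studia Logica}, 93, 2009.

\bibitem{Bus82}
W.~Buszkowski. Some decision problems in the theory of syntactic categories.
\emph{Z. Math. Logik Grundlag. Math.}, 28, 1982.

\bibitem{Bus05}
W.~Buszkowski. Lambek calculus with nonlogical axioms. In C.~Casadio, P.~J. Scott,
and R.~A.~G. Seely, editors, \emph{Language and Grammar}. CSLI, 2005.

\bibitem{Bus16}
W.~Buszkowski. On classical nonassociative Lambek calculus. In \emph{Logical
Aspects of Computational Linguistics}, LNCS 10054. Springer, 2016.

\bibitem{Bus17}
W.~Buszkowski. Involutive nonassociative Lambek calculus: sequent systems and
complexity. \emph{Bull. Sect. Logic}, 46(1/2):75--91, 2017.

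\bibitem{Bus19}
W.~Buszkowski. On involutive nonassociative Lambek calculus. \emph{J. Log. Lang.
Inf.}, 28, 2019.

\bibitem{Chv15}
K.~Chvalovsk\'y. Undecidability of consequence relation in full non-associative
Lambek calculus. \emph{J. Symb. Log.}, 80(2), 2015.

\bibitem{GroLam02}
P.~de Groote and F.~Lamarche. Classical non-associative Lambek calculus.
\emph{Studia Logica}, 71, 2002.

\bibitem{DvuKow14}
A.~Dvure\v{c}enskij and T.~Kowalski. Kites and pseudo BL-algebras. \emph{Algebra
Universalis}, 71, 2014.

\bibitem{GalRaf04}
N.~Galatos and J.~G. Raftery. Adding involution to residuated structures.
\emph{Studia Logica}, 77, 2004.

\bibitem{Jen03}
S.~Jenei. On the structure of rotation-invariant semigroups. \emph{Arch. Math.
Logic}, 42, 2003.

\bibitem{Jez08}
A.~Je\.z. Conjunctive grammars generate non-regular unary languages. \emph{Int. J.
Found. Comput. Sci.}, 19(3):597--615, 2008.

\bibitem{JezOkh16}
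A.~Je\.z and A.~Okhotin. Least and greatest solutions of equations over sets of
integers. \emph{Theoret. Comput. Sci.}, 619:68--86, 2016.

\bibitem{Lam61}
J.~Lambek. On the calculus of syntactic types. In R.~Jakobson, editor,
\emph{Structure of Language and Its Mathematical Aspects}. AMS, 1961.

\bibitem{Pla21}
P.~P{\l}aczek. One-sided sequent systems for nonassociative bilinear logic: cut
elimination and complexity. \emph{Bull. Sect. Logic}, 50(1):55--80, 2021.

\bibitem{RouMey73}
R.~Routley and R.~K. Meyer. The semantics of entailment. In H.~Leblanc, editor,
\emph{Truth, Syntax and Modality}. North-Holland, 1973.

\bibitem{Tan19}
H.~Tanaka. A note on undecidability of propositional non-associative linear
logics. arXiv:1909.13444, 2019.

\bibitem{Tan20}
H.~Tanaka. Decision problems for propositional non-associative linear logic and
extensions. arXiv:2003.01501, 2020.

\end{thebibliography}
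\end{document}
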